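\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\bV}{\mathbf V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\lambda}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

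\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness of the genus zero chiral algebras of class $\mathcal S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the chiral algebra of class $\mathcal S$ attached to a simple Lie algebra
and a sphere with at least three maximal punctures is the only simple vertex operator
algebra with its flavored Schur index. We also show that the bootstrap problem for the
trinion algebras $\chi[T_n]$ has at most one simple solution, for every $n\geq4$.
Both results follow from a characterization of these algebras by the conformal weights
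of their affine primary fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A four-dimensional $\mathcal N=2$ superconformal field theory determines a vertex operator
algebra, whose character is the Schur index of the theory \cite{BLL15}. For the theories
of class $\mathcal S$ the index is known, but the operator product expansions are in general
out of reach of a direct computation. One would therefore like to know whether they are
determined by the operator content.

To make this precise, let $\g$ be a simple Lie algebra of rank $r$, and let $P_+$ be its set of
dominant integral weights. For $\la\in P_+$, denote by $E_\la$ the irreducible $\g$-module
and by $\VV_\la$ the Weyl module of critical level with highest weight $\la$, and put
\begin{equation}\label{eq:Z}
Z_\la(q)=\frac{\prod_{\alpha>0}\bigl(1-q^{\langle\la+\rho,\alpha^\vee\rangle}\bigr)}
{\prod_{n\geq1}(1-q^n)^{r}}\,.
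\end{equation}
The flavored Schur index of the sphere with $b\geq3$ maximal punctures is
\begin{equation}\label{eq:index}
\cI_b(q;z_1,\dots,z_b)=\sum_{\la\in P_+}
\Bigl(\frac{q^{\langle\la,\rho^\vee\rangle}}{Z_\la(q)}\Bigr)^{b-2}
\prod_{i=1}^b\ch\VV_\la(q,z_i)\,.
\end{equation}
It suggests a vertex algebra with $b$ commuting current algebras of critical level, and with
primary fields in the representations $E_\la^{\otimes b}$ of conformal weight
\begin{equation}\label{eq:weights}
(b-2)\langle\la,\rho^\vee\rangle\,.
\end{equation}

The problem of recovering the algebra from such data goes back to \cite{BPRvR15}, where the
chiral algebras of class $\mathcal S$ were introduced. The basic case is the trinion algebra
$\chi[T_n]$, for which $\g=\mathfrak{sl}_n$ and $b=3$. Lemos and Peelaers \cite{LP15} read off from
\eqref{eq:index} a conjectural list of its generators. For $n=4$ they constructed the algebra by
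imposing the Jacobi identities on an ansatz for the operator products, a procedure known as the
bootstrap. We are not aware of such a computation for any $n\geq5$.

Arakawa \cite{Ara18} constructed, for all $\g$ and $b$, a simple conformal vertex algebra
$\bV_b$ with character \eqref{eq:index}. He also proved that the \emph{family}
$\{\bV_b\}_{b\geq1}$ is determined by its first two members and by the gluing isomorphisms
\begin{equation}\label{eq:gluing}
H^{\frac\infty2+i}(\hg,\g;\bV_b\otimes\bV_{b'})\simeq\delta_{i,0}\,\bV_{b+b'-2}\,.
\end{equation}
This does not say that a single algebra with the expected spectrum is $\bV_b$, since nothing is
known in advance about its gluings. Uniqueness theorems for a simple vertex algebra structure on
a prescribed module are available at generic level, where the relevant module categories are
semisimple; see \cite{CN23}. At the critical level these categories are not semisimple, and the
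character does not even determine the underlying module.

We show that the spectrum does determine the algebra. Theorem \ref{thm:main} in Section
\ref{sec:main} states that a simple vertex operator algebra $V$ with $b\geq3$ commuting current
algebras of critical level is isomorphic to $\bV_b$ under three conditions. It should have no
unexpected flavor singlets of weights $1$ and $2$. Its affine primary fields should obey a lower
bound on the conformal weight, modeled on \eqref{eq:weights}. Finally, this bound should be attained
for the fundamental weights. No operator products are prescribed, apart from those involving the currents.
It follows that, for a simple vertex operator algebra with $b$ commuting copies of $\g$ in weight one,
\begin{equation}\label{eq:unique}
\ch V=\cI_b\quad\Longrightarrow\quad V\simeq\bV_b\,,
\end{equation}
with no assumption on the levels (Corollary \ref{cor:index}). It also follows that every simple
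solution of the $T_n$ bootstrap is isomorphic to $\bV_3$, for all $n\geq4$ (Corollary
\ref{cor:generators} and Example \ref{ex:Tn}). Higher genus and non-maximal punctures are not treated here.

For the proof we close all punctures but two by Drinfeld--Sokolov reduction. By results of
Frenkel--Gaitsgory and Arakawa, no information is lost, provided that one remembers the
Feigin--Frenkel centers of the closed punctures. Arakawa used this principle to identify $\bV_b$ in
three examples. We first show that the reduction of $V$ is the algebra of chiral differential
operators on the group. Each closed puncture then leaves behind an endomorphism of the
Feigin--Frenkel center, which takes opers without monodromy to opers without monodromy. The second
step, Proposition \ref{prop:endo}, shows by a variational argument that this endomorphism is the identity.

We work over $\C$. By a \emph{vertex operator algebra} we mean a purely even conformal vertex algebra
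$V=\bigoplus_{\Delta\in\frac12\Z_{\geq0}}V_\Delta$ with $V_0=\C\vac$ and $\dim V_\Delta<\infty$.
Its conformal vector is denoted by $\omega$, and its translation operator by $\partial=L_{-1}$.

\section{The Feigin--Frenkel center and opers}\label{sec:opers}

This section fixes notation for the center at the critical level and for its description by opers.
A general reference is \cite{Fre07}.

\subsection{Weyl modules}

Let $G$ be the simply connected group of $\g$, and let $\fn$ be the sum of the positive root spaces.
Normalize the invariant form on $\g$ so that long roots have square length $2$. Let $\hg$ be the
affine Lie algebra at the critical level $-h^\vee$, and let $V^c$ be its universal affine vertex algebra.
The Weyl module $\VV_\la$ is induced from the $\g[[t]]$-module $E_\la$, placed in degree $0$, and
$xt^n$ has degree $-n$. Thus
\begin{equation}\label{eq:chWeyl}
\ch\VV_\la=\ch E_\la\cdot\ch\VV_0\,.
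\end{equation}

Denote by $\z$ the center of $V^c$, and by $\ZZ$ the center of the completed enveloping algebra of
$\hg$. The latter is topologically generated by the modes of the elements of $\z$. For dual bases
$\{x_a\}$, $\{x^a\}$ of $\g$, the vector
$$
S=\tfrac12\sum_a(x_a)_{(-1)}x^a
$$
lies in $\z$, and $S_{(1)}$ acts on $\VV_\la$ as $\frac12(\la|\la+2\rho)$. It spans both the degree
$2$ part of $\z$ and the $G$-invariants of degree $2$ in $\VV_0$. Hence
\begin{equation}\label{eq:low}
\ch\z=Z_0(q)=1+q^2+O(q^3)\,,\qquad \ch(\VV_0)^G=1+q^2+O(q^3)\,.
\end{equation}

\subsection{Opers without monodromy}

Let $\s=\s_-\oplus\ft\oplus\s_+$ be the Langlands dual Lie algebra, and let $\check G$ be its adjoint
group. Then $P_+\subset\ft$ is the set of dominant cocharacters of $\check G$. Let $\beta_i$ be the
simple roots of $\s$ and $f_i$ the negative Chevalley generators. Complete $p_-=\sum_if_i$ to a
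principal $\mathfrak{sl}_2$-triple with semisimple element in $\ft$. Choose a basis $p_1,\dots,p_r$ of the
centralizer of its positive element, with $p_i\in\s_+$ of height $d_i-1$. The span of the $p_i$ meets
$[p_-,\s]$ trivially, and $\ad p_-$ is injective on $\s_+$.

An oper on the punctured disc, over a commutative algebra $R$, has a unique representative
\begin{equation}\label{eq:canonical}
\partial_t+p_-+\sum_{i=1}^rW_i(t)\,p_i\,,\qquad W_i(t)\in R((t))\,.
\end{equation}
The Feigin--Frenkel theorem \cite{FF92,Fre07} identifies $\z$ with the algebra of differential
polynomials in generators $W_1,\dots,W_r$ of degrees $d_1,\dots,d_r$. It also identifies $\ZZ$ with the
algebra of functions on the space of opers. The value of the field of $P\in\z$ at the oper $\chi$
is the Laurent series $P(\chi)$, obtained by substituting \eqref{eq:canonical} in $P$.

For $\la\in P_+$, let $\Op^\la$ be the closed subscheme of opers which have a representative
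\begin{equation}\label{eq:Opla}
\partial_t+\sum_it^{\beta_i(\la)}f_i+v(t)\,,\qquad v(t)\in(\ft\oplus\s_+)\otimes R[[t]]\,.
\end{equation}
This connection is regular. So every $R$-point of $\Op^\la$ is gauge equivalent to $\partial_t$ under
$\check G(R((t)))$. For $\chi\in\Op^\la$ one has
\begin{equation}\label{eq:residue}
W_i(\chi)\in c_i(\la)\,t^{-d_i}+t^{1-d_i}R[[t]]\,,
\end{equation}
where $c_1,\dots,c_r$ freely generate the algebra of polynomials on $\ft$ invariant under the
$\rho$-shifted action of the Weyl group. In particular, the map $\la\mapsto(c_1(\la),\dots,c_r(\la))$
is injective on $P_+$, and its image is Zariski dense in $\C^r$. We write
$\z_\la=\ZZ/I_\la$ for the algebra of functions on $\Op^\la$.

\begin{theorem}[{\cite[Theorem 1]{FG10}}]\label{thm:weyl}
The annihilator of\/ $\VV_\la$ in $\ZZ$ is $I_\la$.
\end{theorem}

\subsection{The Miura transformation}

Let $\pi$ be the algebra of differential polynomials in the coordinates of a generic element
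$u$ of $\ft$, graded by $\deg u^{(k)}=k+1$. Put
$$
\nabla_u=\partial+p_-+u\,.
$$
There is a unique $n\in\exp(\s_+\otimes\pi)$ such that
\begin{equation}\label{eq:miura}
n\,\nabla_u\,n^{-1}=\partial+p_-+\sum_iW_i(u)\,p_i\,,\qquad W_i(u)\in\pi\,,
\end{equation}
and the component of height $m$ of $\log n$ has degree $m$. The assignment $W_i\mapsto W_i(u)$ is an
embedding $\z\subset\pi$ of graded differential algebras \cite{DS85,Fre07}.

We shall substitute for $u$ the elements of the affine spaces
$$
U_\la=-\la t^{-1}+\ft[[t]]\,,\qquad\la\in P_+\,.
$$
For $u\in U_\la$, conjugation by $t^{-\la}$ brings $\nabla_u$ to the form \eqref{eq:Opla}. Hence
$\nabla_u$ represents a point of $\Op^\la$.

\section{Drinfeld--Sokolov reduction and chiral algebras of class $\mathcal S$}\label{sec:DS}

Here we state the known results on which the proof rests, and put them in the form that we need.

\subsection{The reduction functor}

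Let $\KL$ be the category of smooth $\hg$-modules on which the action of $\g[[t]]$ integrates to
$G[[t]]$. Let $\Psi$ be the zeroth cohomology of the principal Drinfeld--Sokolov complex
\cite[Ch.\ 15]{FBZ04}. It takes values in $\ZZ$-modules and commutes with directed unions.
A vector $v$ killed by $\fn[[t]]$ is a cocycle, and we denote its class by $[v]$. If $M$ is graded,
so is $\Psi(M)$. When $v$ has degree $\Delta$ and weight $\nu$, its class has degree
$\Delta-\langle\nu,\rho^\vee\rangle$.

\begin{theorem}[\cite{FG09,FG10}]\label{thm:FG}
\begin{enumerate}[(a)]
\item The functor $\Psi$ is exact on $\KL$. It is an equivalence between $\KL$ and the category of
discrete $\ZZ$-modules supported on the ind-scheme of opers that are trivial as local systems. In
particular, it is fully faithful, and every $\ZZ$-submodule of\/ $\Psi(M)$ is the reduction of a unique
submodule of $M$.
\item $\Psi(\VV_\la)$ is a free $\z_\la$-module of rank one, generated by the class of the highest
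weight vector. Its character is $q^{-\langle\la,\rho^\vee\rangle}Z_\la(q)$.
\end{enumerate}
\end{theorem}

A grading is the same as an action of $\C^\times$ compatible with loop rotation. By uniqueness,
graded submodules and degree preserving maps correspond to each other under this equivalence.

\subsection{Reduction of vertex algebras}

A \emph{vertex algebra in} $\KL$ is a graded vertex algebra $A$ with a graded homomorphism
$\mu\colon V^c\to A$ that makes it an object of $\KL$. Then $\Psi(A)$ is a graded vertex algebra with a
homomorphism
$$
\nu\colon\z\to\Psi(A)\,,\qquad \nu(P)=[\mu(P)]\,.
$$
The vectors killed by $\fn[[t]]$ form a vertex subalgebra of $A$, on which $v\mapsto[v]$ is a
homomorphism. Suppose that $A$ is conformal and that the currents are Virasoro primary of weight one.
Then $\Psi(A)$ is conformal as well. Its conformal vector is the class of the sum of $\omega$,
$\partial\mu(\rho^\vee)$ and a ghost term \cite[Ch.\ 15]{FBZ04}.

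Let $\mathbf W$ be the equivariant affine $W$-algebra of critical level. Arakawa considered the functor
$$
\Xi(N)=H^{\frac\infty2+0}(\ZZ,\mathbf W\otimes N)
$$
on graded $\ZZ$-modules. Being the BRST cohomology of a tensor product, it takes vertex algebras
equipped with a homomorphism from $\z$, and their morphisms, to vertex algebras and their morphisms.

\begin{theorem}[{\cite[Theorem 9.11]{Ara18}}; see also \cite{BN23}]\label{thm:inverse}
There is a functorial isomorphism $\iota_M\colon M\to\Xi\Psi(M)$ for graded $M\in\KL$. If $M$ is a vertex
algebra in $\KL$, then $\iota_M$ is an isomorphism of vertex algebras.
\end{theorem}

\begin{lemma}\label{lem:lift}
Let $A$ and $B$ be vertex algebras in $\KL$.
\begin{enumerate}[(a)]
\item If $A$ is simple, then $\Psi(A)$ has no nonzero proper graded ideals.
\item Let $\psi\colon\Psi(A)\to\Psi(B)$ be an isomorphism of graded vertex algebras with $\psi\nu=\nu$.
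Then $\psi=\Psi(\varphi)$ for an isomorphism of graded vertex algebras $\varphi\colon A\to B$ with
$\varphi\mu=\mu$. If $a\in A$ and $a'\in B$ commute with the currents and $\psi[a]=[a']$, then
$\varphi(a)=a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graded ideal of $\Psi(A)$ has the form $\Psi(J)$ for a graded $\hg$-submodule $J\subset A$. Let
$p\colon A\to A/J$ be the projection. Then $\Psi(p)$ is a homomorphism of vertex algebras, and so is
$\Xi\Psi(p)\circ\iota_A=\iota_{A/J}\circ p$. Its kernel $J$ is therefore an ideal. This proves (a).

In (b), Theorem \ref{thm:FG} gives an isomorphism of graded $\hg$-modules $\varphi$ with
$\Psi(\varphi)=\psi$. Since $\varphi=\iota_B^{-1}\circ\Xi(\psi)\circ\iota_A$, it is an isomorphism of vertex
algebras. The maps $\varphi\circ a_{(-1)}$ and $a'_{(-1)}\circ\varphi$ are homomorphisms of $\hg$-modules
with the same reduction. Hence they are equal, and it remains to apply them to $\vac$.
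\end{proof}

\subsection{Blocks}\label{ssec:blocks}

Let $b\geq1$. We call a $\hg^{\oplus b}$-module \emph{ordinary} if it is graded by $\frac12\Z$, with
finite-dimensional components and with degrees bounded below. Such a module lies in $\KL$ for each of the
$b$ actions. For $\bla=(\la_1,\dots,\la_b)\in P_+^b$, put
$E_\bla=E_{\la_1}\otimes\dots\otimes E_{\la_b}$ and $\VV_\bla=\VV_{\la_1}\otimes\dots\otimes\VV_{\la_b}$.

\begin{definition}
A \emph{primary multiplet} of type $\bla$ and weight $\Delta$ in an ordinary module $M$ is a
$\g^{\oplus b}$-submodule of $M_\Delta$, isomorphic to $E_\bla$ and killed by $(t\g[[t]])^{\oplus b}$.
A \emph{singlet} is a $\g^{\oplus b}$-invariant vector.
\end{definition}

An ordinary module has an exhaustive filtration whose successive quotients are quotients of shifted
modules $\VV_\bla$. By Theorem \ref{thm:weyl} and \eqref{eq:residue}, the degree zero modes of the
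$b$ copies of $\z$ act on $\VV_\bla$ by scalars, which determine $\bla$. Their generalized eigenspaces give
a decomposition into submodules
$$
M=\bigoplus_{\bla\in P_+^b}M_{[\bla]}\,,
$$
which we call \emph{blocks}. A primary multiplet of type $\bla$ lies in $M_{[\bla]}$.

For $b\geq2$, let $\Psi_j$ be the reduction with respect to the $j$-th copy of $\hg$, and put
$$
\Psi_{>2}=\Psi_3\cdots\Psi_b\,,\qquad
\ell(\bla)=\sum_{j=3}^b\langle\la_j,\rho^\vee\rangle\,.
$$
The functor $\Psi_{>2}$ is exact. Its values carry two actions of $\hg$, and an action of $\ZZ$ for each $j\geq3$.

\begin{lemma}\label{lem:block}
Let $M=M_{[\bla]}$ be a nonzero ordinary module with lowest degree $d$.
\begin{enumerate}[(a)]
\item $M_d$ is a direct sum of primary multiplets of type $\bla$. Moreover,
$\ch M=m(q)\ch\VV_\bla$ for some $m(q)\in q^d\,\Z[[q^{1/2}]]$.
\item The lowest degree of\/ $\Psi_{>2}(M)$ is $d-\ell(\bla)$. The map $v\mapsto[v]$ identifies the space of
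vectors of $M_d$ killed by the copies $3,\dots,b$ of $\fn$ with the component of this degree. For $j\geq3$,
this component is killed by $I_{\la_j}$ under the $j$-th action of $\ZZ$.
\item With $m(q)$ as in \textup{(a)},
$$
\ch\Psi_{>2}(M)=m(q)\,q^{-\ell(\bla)}\ch\VV_{\la_1}\ch\VV_{\la_2}\prod_{j=3}^bZ_{\la_j}(q)\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The space $M_d$ is killed by $(t\g[[t]])^{\oplus b}$, so it is a sum of primary multiplets, necessarily
of type $\bla$. Consider the induced map $\theta\colon\Ind M_d\to M$, whose source is a sum of copies of
$\VV_\bla$ shifted by $d$. Its kernel and cokernel are ordinary, belong to the same block, and vanish in
degrees $\leq d$.

Repeating this with the cokernel, we obtain an exhaustive filtration of $M$ whose successive quotients are
quotients of $\VV_\bla$, shifted by at least $d$. By Theorem \ref{thm:FG}, $\Psi_{>2}(M)$ vanishes in
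degrees less than $d-\ell(\bla)$. The same estimate for the kernel and the cokernel of $\theta$ shows that
$\Psi_{>2}(\theta)$ is bijective in degree $d-\ell(\bla)$. Now (b) follows from Theorem \ref{thm:FG}(b).

The two character formulas hold for sums of shifted copies of $\VV_\bla$, and both characters are
additive in exact sequences. Repeat the construction of $\theta$ with both its kernel and its cokernel.
The error terms then lie in arbitrarily high degree, before and after reduction. This gives (a) and (c).
\end{proof}

\begin{remark}\label{rem:vir}
Suppose that an operator $L$ on $M$ satisfies $[L,\hg^{\oplus b}]\subset\hg^{\oplus b}$. For a submodule
$N$, the sum $N+LN$ is a submodule, and $L$ induces a surjective homomorphism $N\to(N+LN)/N$. Hence $L$
preserves the blocks. This applies to the Virasoro modes of a conformal vector for which the currents are primary.
\end{remark}

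\subsection{Chiral differential operators}\label{ssec:cdo}

The algebra of chiral differential operators on $G$ at the critical level is
$$
\cD=U(\hg)\otimes_{U(\g[[t]]\oplus\C K)}\cO(G[[t]])\,.
$$
It is $\Z_{\geq0}$-graded, with $\cD_0=\cO(G)$. We use the following facts; see \cite{AG02,GMS01} and
\cite[Sec.\ 5]{Ara18}.
\begin{enumerate}[(D1)]
\item There are two commuting embeddings $\mu_1,\mu_2\colon V^c\to\cD$, which come from the left and right
translations. The commutant of $\mu_1(V^c)$ is $\mu_2(V^c)$. For each of them, $\cD$ is free over
$U(t^{-1}\g[t^{-1}])$. We twist $\mu_2$ by a Chevalley involution, so that
$\cO(G)=\bigoplus_\la E_\la\otimes E_\la$.
\item $\cD$ is simple. It has a conformal vector $\omega_\cD$ that defines the grading, and for which all
the currents are primary.
\item The Zhu algebra of $\cD$ is the algebra of differential operators on $G$, acting on $\cD_0$ in the
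usual way \cite{ACM11}.
\end{enumerate}

The definition of $\cD$ implies a universal property. Let $A$ be a vertex algebra in $\KL$ with no components
of negative degree. The fields of $A_0$ commute, so $A_0$ is a commutative associative algebra for the product
$f_{(-1)}f'$. An equivariant algebra homomorphism $\cO(G)\to A_0$ extends to a homomorphism of differential
algebras $\cO(G[[t]])\to A$, which is $\g[[t]]$-equivariant by the commutator formula. The induced map
$\cD\to A$ intertwines the generating fields. Hence it is a homomorphism of vertex algebras.

\subsection{Arakawa's algebras}

\begin{definition}
A vertex operator algebra \emph{with $b$ punctures} is a vertex operator algebra $V$ with graded homomorphisms
$\mu_1,\dots,\mu_b\colon V^c\to V$ whose images commute. We put $S_i=\mu_i(S)$, and
$\ch V=\tr_V(q^{L_0}z_1\cdots z_b)$, where $z_i$ runs over a maximal torus of the $i$-th copy of $G$.
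\end{definition}

For $x\in V_1$ we have $L_1x\in\C\vac$, so skewsymmetry gives $x_{(0)}\omega=0$. Thus $\omega$ is a singlet,
and $L_1$ is $\g^{\oplus b}$-equivariant. It follows that the currents are Virasoro primary.

\begin{theorem}[{\cite[Sec.\ 10]{Ara18}}]\label{thm:arakawa}
For every $b\geq3$, the chiral algebra $\bV_b$ of class $\mathcal S$ is a simple vertex operator algebra with
$b$ punctures, and $\ch\bV_b=\cI_b$.
\end{theorem}

No other property of $\bV_b$ will be used.

\section{Characterization of the chiral algebras of class $\mathcal S$}\label{sec:main}

\subsection{Main theorem}

We fix $b\geq3$, and consider the following conditions on a vertex operator algebra $V$ with $b$ punctures.
\begin{enumerate}[(S1)]
\item There are no nonzero singlets of weight $1$. The singlets of weight $2$ are spanned by
$\omega,S_1,\dots,S_b$.
\item Every primary multiplet of type $\bla$ has weight at least $\ell(\bla)$.
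\item For each fundamental weight $\varpi$, there is a primary multiplet of type $(\varpi,\dots,\varpi)$ and
weight $(b-2)\langle\varpi,\rho^\vee\rangle$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $V$ be a simple vertex operator algebra with $b\geq3$ punctures. Then $V$ satisfies
\textup{(S1)--(S3)} if and only if there is an isomorphism of vertex operator algebras $V\simeq\bV_b$ that
intertwines $\mu_1,\dots,\mu_b$.
\end{theorem}

\begin{corollary}\label{cor:index}
Let $V$ be a simple vertex operator algebra with a homomorphism of Lie algebras $\g^{\oplus b}\to V_1$, where
$b\geq3$. If $\ch V=\cI_b$, then all $b$ levels are critical and $V\simeq\bV_b$.
\end{corollary}

\begin{corollary}\label{cor:generators}
Let $V$ be a simple vertex operator algebra with $b\geq3$ punctures. Suppose that it is strongly generated by
the currents, by $\omega$, and by a $\g^{\oplus b}$-submodule $F=\bigoplus_{\Delta>1}F_\Delta$ with the
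following properties:
\begin{enumerate}[(i)]
\item $F_2$ contains no nonzero singlets;
\item if $E_\bla$ occurs in $F_\Delta$, then $\Delta\geq\ell(\bla)$;
\item $F$ contains primary multiplets as in \textup{(S3)}.
\end{enumerate}
Then $V\simeq\bV_b$.
\end{corollary}

\begin{example}\label{ex:Tn}
Let $\g=\mathfrak{sl}_n$ with $n\geq4$, and $b=3$. Besides the currents and $\omega$, the generators proposed in
\cite{LP15} are primary fields in $(\Lambda^k\C^n)^{\otimes3}$ of weight $k(n-k)/2$, for $1\leq k\leq n-1$, and
singlets of weights $3,\dots,n$. Since $\langle\varpi_k,\rho^\vee\rangle=k(n-k)/2$, Corollary
\ref{cor:generators} applies. Thus any simple vertex operator algebra with these strong generators is
isomorphic to $\bV_3$. The same is true if one adds any generators allowed by the corollary, so
the uniqueness does not depend on the completeness of the list.
\end{example}

\begin{remark}
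Simplicity is needed. If $G$ has a nontrivial center $Z$, let $Z$ act through the first puncture. The
square zero extension of $\bV_b^Z$ by its $Z$-invariant complement in $\bV_b$ has character $\cI_b$. The
assumption $b\geq3$ is also needed in Corollary \ref{cor:index}, because the character of the chiral
differential operators on $G$ does not depend on the level.
\end{remark}

The theorem and its corollaries are proved in Sections \ref{ssec:proof} and \ref{ssec:cor}. In Sections
\ref{ssec:singlets}, \ref{ssec:two} and \ref{ssec:centers}, $V$ is simple and satisfies (S1)--(S3).

\subsection{Singlets of low weight}\label{ssec:singlets}

We use simplicity through a version of Li's theorem on invariant bilinear forms \cite{Li94}. We give
the proof, because we shall apply it with infinite-dimensional weight spaces.

\begin{lemma}\label{lem:form}
Let $A=\bigoplus_{\Delta\in\frac12\Z_{\geq0}}A_\Delta$ be a simple conformal vertex algebra. Let $\varepsilon$
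be a linear function on $A$ with $\varepsilon(\vac)=1$, which vanishes on $A_\Delta$ for $\Delta>0$ and on
$L_1A_1$. If $a\in A_\Delta$ is nonzero and $L_1a=0$, then $\varepsilon(a_{(2\Delta-1)}v)\neq0$ for some
$v\in A_\Delta$.
\end{lemma}

\begin{proof}
The vectors $v_{(n)}a$ span an ideal \cite[Proposition 4.5.6]{LL04}, which must contain $\vac$. So
$\varepsilon(Y(v,x)a)\neq0$ for some $v$ of some weight $\Delta'$. Since $\varepsilon\circ\partial=0$,
skewsymmetry gives
$$
\varepsilon(Y(a,x)v)=c\,x^{-\Delta-\Delta'}\,,\qquad c\neq0\,.
$$
We have $\varepsilon\circ L_1=0$ and $[L_1,Y(a,x)]=(x^2\partial_x+2\Delta x)Y(a,x)$. Therefore
$$
\varepsilon(Y(a,x)L_1v)=(\Delta'-\Delta)\,c\,x^{1-\Delta-\Delta'}\,.
$$
As long as $\Delta'\neq\Delta$, we may replace $v$ by $L_1v$. This process stops, because there are no negative weights.
\end{proof}

\begin{lemma}\label{lem:casimir}
We have $S_1=\dots=S_b$. Hence, if $V_{[\bla]}\neq0$, the number $(\la_i|\la_i+2\rho)$ does not depend on $i$.
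In particular, if one of the $\la_i$ is zero, then $\bla=0$.
\end{lemma}

\begin{proof}
The map $L_1\colon V_1\to V_0$ is equivariant, so it vanishes by (S1). Thus Lemma \ref{lem:form} applies to the
projection $\varepsilon\colon V\to V_0=\C$. Let $a=S_i-S_j$. The currents are Virasoro primary, which gives
$$
L_1S_i=0\,,\qquad (S_i)_{(3)}\omega=L_2S_i=-\tfrac12h^\vee\dim\g\,\vac\,.
$$
Moreover, $S_i$ commutes with every $S_k$. By (S1), the invariant function $v\mapsto\varepsilon(a_{(3)}v)$ on
$V_2$ vanishes on all singlets. Hence it is zero, and $a=0$ by Lemma \ref{lem:form}. For the other claims,
compare the eigenvalues of the operators $(S_i)_{(1)}$.
\end{proof}

\subsection{Reduction to two punctures}\label{ssec:two}

Put
$$
D=\Psi_{>2}(V)=\bigoplus_\bla D_{[\bla]}\,,\qquad D_{[\bla]}=\Psi_{>2}(V_{[\bla]})\,.
$$
This is a conformal vertex algebra, with a $G\times G$-invariant conformal vector $\omega_D$. It is simple, by
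Lemma \ref{lem:lift}(a) applied $b-2$ times. It comes with mutually commuting homomorphisms
$$
\mu_1,\mu_2\colon V^c\to D\,,\qquad \nu_3,\dots,\nu_b\colon\z\to D\,.
$$
By Remark \ref{rem:vir} and the formula for $\omega_D$, its Virasoro modes preserve each $D_{[\bla]}$. By
Lemma \ref{lem:casimir}, $D_{[0]}$ is the generalized eigenspace for $\la_1=0$ of the degree zero modes of
$\mu_1(\z)$. By (S2) and Lemma \ref{lem:block}, $D$ has no components of negative degree.

\begin{lemma}\label{lem:vacblock}
The $G\times G$-module $(D_{[0]})_1$ is isomorphic to the adjoint module $\g\oplus\g$. The space of invariants in
$(D_{[0]})_2$ has dimension at most $2$.
\end{lemma}

\begin{proof}
Write $\ch V_{[0]}=m(q)\prod_i\ch\VV_0(q,z_i)$, where $m(q)=\sum_\Delta m_\Delta q^\Delta$ and $m_0=1$. By
\eqref{eq:low} and Lemma \ref{lem:block}(c), the generating series of the invariants in $V_{[0]}$ and in
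$D_{[0]}$ are both equal to $m(q)(1+bq^2)$ modulo $q^3$. By (S1) and Lemma \ref{lem:casimir}, we get $m_1=0$
and $m_2+b\leq2$. Both claims now follow from Lemma \ref{lem:block}(c).
\end{proof}

\begin{lemma}\label{lem:D0}
There is a $G\times G$-equivariant isomorphism of algebras $D_0\simeq\cO(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:block}, $D_0\cap D_{[\bla]}$ is a sum of copies of $E_{\la_1}\otimes E_{\la_2}$, and it equals
$\C\vac$ for $\bla=0$. By Lemma \ref{lem:casimir}, the invariants of the first copy of $G$ in $D_0$ are
therefore $\C\vac$. Let $\varepsilon$ be the projection of $D$ onto $\C\vac$, along the other blocks and
degrees. On $D_0$ it is the invariant projection for the first copy of $G$. It vanishes on $L_1D_1$, since
$L_1$ is equivariant and preserves blocks, and $(D_{[0]})_1$ has no invariants. By Lemma \ref{lem:form}, the
bilinear form $\varepsilon(ff')$ on $D_0$ is nondegenerate. A proper ideal of $D_0$ which is stable under the
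first copy of $G$ lies in $\ker\varepsilon$. Hence it is zero.

The algebra $D_0$ has countable dimension, so there is a homomorphism $p\colon D_0\to\C$. Using the first action, define
$$
e\colon D_0\to\cO(G)\,,\qquad e(f)(g)=p(g^{-1}f)\,.
$$
This is an algebra homomorphism, equivariant for left translations, and it is injective by the above. By (S2),
(S3) and Lemma \ref{lem:block}(b), $D_0$ contains $E_\varpi\otimes E_\varpi$ for every fundamental weight
$\varpi$. By dimension count, $e$ maps this space onto the isotypic component of $E_\varpi$ in $\cO(G)$. These
components generate $\cO(G)$, so $e$ is bijective.

The second copy of $G$ now acts on $\cO(G)$ by algebra automorphisms that commute with left translations. So
it acts by right translations, through a homomorphism $G\to G$. This homomorphism is nontrivial, hence it is an
automorphism. It differs from the one chosen in (D1) by an automorphism that preserves the class of every
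$E_\varpi$, that is, by an inner one. Composing $e$ with a right translation, we make the two actions equal.
\end{proof}

\begin{proposition}\label{prop:cdo}
There is an isomorphism of graded vertex algebras $\cD\simeq D$ that intertwines $\mu_1$ and $\mu_2$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:D0} and the universal property in Section \ref{ssec:cdo} give a graded homomorphism $\cD\to D$
that intertwines $\mu_1$. It is injective by (D2), and we regard $\cD$ as a subalgebra of $D$, with $\cD_0=D_0$.

The second currents of $\cD$ commute with $\mu_1(V^c)$. So they lie in $(D_{[0]})_1$ and are invariant under the
first copy of $G$. By Lemma \ref{lem:vacblock}, they lie in the span of the second currents of $D$. The two
families act in the same way on $\cO(G)$, and this action is faithful. Hence they coincide.

Next, $\omega_\cD$ and $\mu_1(S)$ are invariant vectors of degree $2$. They lie in $D_{[0]}$, the first one by
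Remark \ref{rem:vir}. They are linearly independent, since only the second commutes with the currents. The
invariant vector $\omega_D$ also lies in $(D_{[0]})_2$, so $\omega_D\in\cD$ by Lemma \ref{lem:vacblock}.

The class of $\omega_D$ in the Zhu algebra of $\cD$ acts by zero on $\cD_0=\cO(G)$. By (D3), this class is zero.
Suppose that the $\cD$-module $D/\cD$ is nonzero, and let $\Delta$ be its lowest degree. The Zhu algebra acts on
the component of this degree, and the class of $\omega_D$ acts as $\Delta$. So $\Delta=0$, which contradicts
$D_0=\cD_0$.
\end{proof}

\subsection{Endomorphisms of the center that preserve trivial monodromy}\label{ssec:endo}

Let $\sigma$ be an endomorphism of the graded differential algebra $\z$. For an oper $\chi$, let $\sigma^*\chi$ be
the oper with coefficients $W_i(\sigma^*\chi)=\sigma(W_i)(\chi)$.

\begin{proposition}\label{prop:endo}
If $\sigma^*\chi\in\Op^\la(\C)$ for all $\la\in P_+$ and all $\chi\in\Op^\la(\C)$, then $\sigma$ is the identity.
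\end{proposition}

We first adapt the usual criterion, by the variational derivative, for a differential polynomial to be a total
derivative. Let $\beta$ be a positive root of $\s$, and let $\partial_\beta=\partial+\beta(u)$, an operator on
$\pi$. For $u\in U_\la$, the equation $y'=\beta(u)y$ has a unique solution
$$
y_u\in t^{-\beta(\la)}\bigl(1+t\C[[t]]\bigr)\,,
$$
and $(y_uP(u))'=y_u\,(\partial_\beta P)(u)$ for $P\in\pi$.

\begin{lemma}\label{lem:residue}
Let $P\in\pi$. If\/ $\Res y_uP(u)\,dt=0$ for all $\la\in P_+$ and all $u\in U_\la$, then $P\in\partial_\beta\pi$.
\end{lemma}

\begin{proof}
Choose $h\in\ft$ with $\beta(h)=1$, and let $P_k$ be the derivative of $P$ with respect to $u^{(k)}$ in the
direction $h$. Put
\begin{equation}\label{eq:Q}
Q=P+\sum_{k\geq0}(-\partial_\beta)^{k+1}P_k\,.
\end{equation}
It suffices to show that $Q=0$.

Let $u\in U_\la$, $s\in\C[[t]]$ and $a\in\C$. Then $u+as'h\in U_\la$, and the corresponding solution is a
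nonzero multiple of $y_ue^{as}$. Hence
$$
\Res y_u\,e^{as}P(u+as'h)\,dt=0\,.
$$
Differentiating at $a=0$ and integrating by parts, we obtain
$$
0=\Res y_u\Bigl(sP(u)+\sum_ks^{(k+1)}P_k(u)\Bigr)dt=\Res s\,y_u\,Q(u)\,dt\,.
$$
Since $s$ is arbitrary, $y_uQ(u)$ has no pole. In other words, $Q(u)\in t^{\beta(\la)}\C[[t]]$.

Now write $u=\sum_{n\geq-1}u_nt^n$. The constant term of $Q(u)$ is a polynomial in the $u_n\in\ft$. It vanishes
whenever $u_{-1}=-\la$ with $\la\in P_+$ and $\beta(\la)>0$. These $\la$ are Zariski dense in $\ft$, so it
vanishes identically. For $u_{-1}=0$, it is the value of $Q$ on an arbitrary jet. Hence $Q=0$.
\end{proof}

\begin{lemma}\label{lem:derivation}
Let $\phi$ be a derivation of $\z$ of degree zero that commutes with $\partial$. Suppose that, for all $\la\in P_+$
and $\chi\in\Op^\la(\C)$, the oper with coefficients $W_i(\chi)+\epsilon\,\phi(W_i)(\chi)$ is a point of\/ $\Op^\la$
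over $\C[\epsilon]/(\epsilon^2)$. Then $\phi=0$.
\end{lemma}

\begin{proof}
With $n$ as in \eqref{eq:miura}, put
$$
\eta=\Ad(n^{-1})\sum_i\phi(W_i)\,p_i\;\in\;\s_+\otimes\pi\,.
$$
We let $\nabla_u$ act in the adjoint representation. The element $\eta$ has the following two properties.
\begin{enumerate}[(i)]
\item Its component of height $m$ has degree $m+1$.
\item For all $\la\in P_+$ and $u\in U_\la$, we have $\eta(u)\in\nabla_u\bigl(\s((t))\bigr)$.
\end{enumerate}
Property (i) follows from the homogeneity of $\phi$ and $n$. For (ii), note that $\nabla_u+\epsilon\,\eta(u)$
represents a point of $\Op^\la$. So it equals $g\,\partial_t\,g^{-1}$ with $g=(1-\epsilon\xi)g_0$, where
$\xi\in\s((t))$ and $g_0\in\check G(\C((t)))$. Comparing coefficients of $\epsilon$ gives $\eta(u)=\nabla_u\xi$.

We claim that every $\eta\in(\ft\oplus\s_+)\otimes\pi$ with properties (i) and (ii) has the form $\nabla_u\psi$,
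with $\psi\in\s_+\otimes\pi$. We argue by induction on the largest height $m\geq0$ that occurs in $\eta$.

Let $\s_{\leq m}$ be the sum of the components of $\s$ of height at most $m$. For $u\in U_\la$, the subspace
$\s_{\leq m}((t))$ is stable under $\nabla_u$. The connection $\nabla_u$ on $\s((t))$ is trivial, hence semisimple,
so this subspace has a $\nabla_u$-stable complement. By (ii), we can therefore write
\begin{equation}\label{eq:xi}
\eta(u)=\nabla_u\xi\,,\qquad\xi\in\s_{\leq m}((t))\,.
\end{equation}

Suppose that $m\geq1$. For a root $\beta$ of height $m$, with root vector $e_\beta$, the coefficient of $e_\beta$
in \eqref{eq:xi} reads
$$
\eta_\beta(u)=\xi_\beta'+\beta(u)\,\xi_\beta\,.
$$
Thus $y_u\eta_\beta(u)$ is a derivative, and its residue is zero. By Lemma \ref{lem:residue},
$\eta_\beta=\partial_\beta\psi_\beta$ with $\psi_\beta\in\pi$, and we may take $\psi_\beta$ of degree $m$. The element
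$\eta-\nabla_u\bigl(\sum_\beta\psi_\beta e_\beta\bigr)$ satisfies (i) and (ii), and only the heights
$0,\dots,m-1$ occur in it. So the induction hypothesis applies.

Suppose that $m=0$. By (i), $\eta=Tu$ for a linear operator $T$ on $\ft$. The $\ft$-component of \eqref{eq:xi}
says that $Tu$ is a derivative. Taking residues, we get $T\la=0$ for all $\la\in P_+$. Hence $\eta=0$, and the
claim is proved.

Apply the claim to the original $\eta$, and conjugate by $n$. We obtain $\psi\in\s_+\otimes\pi$ such that
$$
\sum_i\phi(W_i)\,p_i=\partial\psi+\Bigl[p_-+\sum_iW_i\,p_i\,,\,\psi\Bigr]\,.
$$
If $\psi\neq0$, let $\psi_m$ be its component of lowest height. The component of height $m-1$ of the right-hand
side is $[p_-,\psi_m]$. It is nonzero, so it does not lie in the span of the $p_i$, a contradiction. Therefore
$\psi=0$, and $\phi(W_i)=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:endo}]
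Since $\sigma$ preserves degrees,
$$
\sigma(W_i)=\sum_{j:\,d_j=d_i}a_{ij}W_j+R_i\,,
$$
where $R_i$ is a differential polynomial in the $W_j$ with $d_j<d_i$. Evaluate this at a point of $\Op^\la$, and
compare the coefficients of $t^{-d_i}$ using \eqref{eq:residue}. We find that $c_i(\la)-\sum_ja_{ij}c_j(\la)$ is
a polynomial, independent of $\la$, in the $c_j(\la)$ with $d_j<d_i$. By Zariski density, $a_{ij}=\delta_{ij}$.

The elements of $\z$ killed by some power of $\sigma-1$ form a differential subalgebra. By induction on $d_i$,
it contains all the $W_i$. So $\sigma$ is locally unipotent, and $\phi=\log\sigma$ is a derivation of degree zero
that commutes with $\partial$.

Let $\chi\in\Op^\la(\C)$. The series $(e^{a\phi}W_i)(\chi)$ are polynomials in $a$, and they define an oper over
$\C[a]$. By assumption, it lies in the closed subscheme $\Op^\la$ for $a=0,1,2,\dots$. Hence it is a $\C[a]$-point
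of $\Op^\la$. Reducing modulo $a^2$ and applying Lemma \ref{lem:derivation}, we get $\phi=0$.
\end{proof}

\subsection{The centers of the closed punctures}\label{ssec:centers}

We return to the algebra $D$, which we identify with $\cD$ by Proposition \ref{prop:cdo}.

\begin{lemma}\label{lem:diagonal}
For every $\la\in P_+$, the highest weight vector of $E_\la\otimes E_\la\subset D_0$ lies in $D_{[(\la,\dots,\la)]}$.
\end{lemma}

\begin{proof}
Write $\la$ as a sum of $k$ fundamental weights. Let $v^1,\dots,v^k$ be highest weight vectors of the corresponding
multiplets in (S3), and put
$$
v=v^1_{(-1)}\cdots v^k_{(-1)}\vac\,.
$$
Each $v^i$, and hence $v$, is killed by all copies of $\fn[[t]]$. The classes $[v^i]$ are nonzero highest weight
vectors in $D_0$, by Lemma \ref{lem:block}(b). Since $\cO(G)$ is a domain, their product $f=[v]$ is a nonzero
highest weight vector of $E_\la\otimes E_\la$. So its components lie in blocks with $\la_1=\la_2=\la$.

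If $w$ belongs to a primary multiplet, then $[x_{(m)},w_{(n)}]=(x_{(0)}w)_{(m+n)}$ for every current $x$. Fix
$j\geq3$. It follows that the module generated by $v$ over the $j$-th copy of $\g[[t]]$ has all its weights
$\leq\la$ in the dominance order. This module is finite-dimensional. Hence the module generated by $v$ over the
$j$-th copy of $\hg$ has a finite filtration by quotients of Weyl modules with highest weights $\leq\la$. So the
components of $v$, and those of $f$, lie in blocks with $\la_j\leq\la$. For a nonzero component of $f$, Lemma
\ref{lem:casimir} gives $(\la_j|\la_j+2\rho)=(\la|\la+2\rho)$. For dominant $\la_j\leq\la$, this forces $\la_j=\la$.
\end{proof}

\begin{lemma}\label{lem:centers}
For $3\leq j\leq b$, the homomorphism $\nu_j$ is the restriction of $\mu_2$ to $\z$.
\end{lemma}

\begin{proof}
The image of $\nu_j$ commutes with both current algebras. By (D1), it is contained in $\mu_2(\z)$. Thus
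$\nu_j=\mu_2\circ\sigma$ for an endomorphism $\sigma$ of the graded differential algebra $\z$.

Let $f$ be the vector of Lemma \ref{lem:diagonal}. By (D1), it generates a copy of $\VV_\la$ under the second
currents. By Theorem \ref{thm:weyl}, it therefore generates a copy of $\z_\la$ under the action of $\ZZ$ through
$\mu_2$. The action of $\ZZ$ through $\nu_j$ preserves this copy, and defines a homomorphism
$$
\ZZ\to\z_\la\,,
$$
which takes the field of $W_i$ to the field of $\sigma(W_i)$. The vector $f$ has degree zero, so it lies in the
lowest component of $D_{[(\la,\dots,\la)]}$. By Lemma \ref{lem:block}(b), the homomorphism vanishes on $I_\la$.
Composing it with a point $\chi\colon\z_\la\to\C$ of $\Op^\la$, we see that $\sigma^*\chi\in\Op^\la(\C)$. By
Proposition \ref{prop:endo}, $\sigma$ is the identity.
\end{proof}

\subsection{Consequences of the character formula}

\begin{lemma}\label{lem:character}
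Let $V$ be a vertex operator algebra with a homomorphism of Lie algebras $\g^{\oplus b}\to V_1$, where $b\geq3$,
and suppose that $\ch V=\cI_b$. Then all levels are critical, and $V$ satisfies \textup{(S1)--(S3)}.
\end{lemma}

\begin{proof}
The invariant form $x_{(1)}y$ on $\g^{\oplus b}$ defines levels $k_1,\dots,k_b$, and the $b$ current algebras
commute. The vectors $S_i$ make sense at any level, and they are singlets, as is $\omega$.

We count singlets using \eqref{eq:index}. For $\la\neq0$, the module $\VV_\la$ has no $G$-invariants in degree
zero. So the term indexed by $\la$ contributes no singlets of weight less than $b$. By \eqref{eq:low}, the term
$\la=0$ contributes
$$
(1+q^2)^{2-b}(1+q^2)^b=1+2q^2\pmod{q^3}\,.
$$
Thus there are no singlets of weight $1$, and those of weight $2$ form a space of dimension $2$.

Suppose that $k_j=-h^\vee$. We claim that $S_j\neq0$. Otherwise $V$ would consist of the single block $\la=0$ for
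the $j$-th copy of $\hg$. By Lemma \ref{lem:block}(a), the quotient $\ch V/\ch\VV_0(q,z_j)$ would then be
independent of $z_j$ when the other $z_i$ are set equal to $1$. This contradicts \eqref{eq:index} and \eqref{eq:chWeyl}.

The operator $\omega_{(1)}$ is the identity on the currents. The operator $(S_i)_{(1)}$ is $k_i+h^\vee$ on the
$i$-th copy of $\g$, and zero on the others. If no level is critical, then $S_1,S_2,S_3$ are linearly independent.
If $k_j$ is critical and $k_i$ is not, then $\omega,S_i,S_j$ are linearly independent. Both cases are impossible.
So all levels are critical, and $\omega,S_1$ is a basis of the singlets of weight $2$. This gives (S1).

Finally, write $\ch V_{[\bla]}=m_\bla(q)\ch\VV_\bla$. By \eqref{eq:chWeyl}, the series $m_\bla$ are determined by
$\ch V$. Comparing with \eqref{eq:index}, we see that the nonzero blocks are those with $\bla=(\la,\dots,\la)$, and
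that such a block has lowest weight $(b-2)\langle\la,\rho^\vee\rangle$. Now (S2) and (S3) follow from Lemma
\ref{lem:block}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

By Theorem \ref{thm:arakawa} and Lemma \ref{lem:character}, the algebra $\bV_b$ is simple and satisfies (S1)--(S3).
It remains to show that any two simple algebras $V$ and $V'$ with these properties are isomorphic.

For $2\leq k\leq b$, put $V^{(k)}=\Psi_{k+1}\cdots\Psi_b(V)$, and define $V'^{(k)}$ in the same way. These algebras
carry the homomorphisms
\begin{equation}\label{eq:data}
\mu_1,\dots,\mu_k,\;\nu_{k+1},\dots,\nu_b\,.
\end{equation}
We construct, by induction on $k$, an isomorphism of graded vertex algebras $V^{(k)}\simeq V'^{(k)}$ that
intertwines them. For $k=2$ it is provided by Proposition \ref{prop:cdo} and Lemma \ref{lem:centers}.

Let $k\geq3$. Since $V^{(k-1)}=\Psi_k(V^{(k)})$, and the isomorphism for $k-1$ intertwines $\nu_k$, Lemma
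\ref{lem:lift}(b) lifts it to an isomorphism $V^{(k)}\simeq V'^{(k)}$ that intertwines $\mu_k$. The images of the
other maps in \eqref{eq:data} commute with the $k$-th currents. By the last assertion of that lemma, they are
intertwined as well.

For $k=b$ we obtain a graded isomorphism $\varphi\colon V\to V'$ that intertwines all the $\mu_i$. By (S1) and Lemma
\ref{lem:casimir}, $\varphi(\omega)=a\omega'+cS_1$ for some $a,c\in\C$, and the degree zero mode of this vector is
the grading operator. Applying it to the currents gives $a=1$. Applying it to a multiplet from (S3) then gives
$c=0$. So $\varphi$ preserves the conformal vector. \qed

\subsection{Proofs of the corollaries}\label{ssec:cor}

Corollary \ref{cor:index} follows from Lemma \ref{lem:character} and Theorem \ref{thm:main}.

For Corollary \ref{cor:generators}, we check (S1)--(S3). Condition (S3) is (iii). The space $V_1$ is spanned by the
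currents. The space $V_2$ is spanned by $\omega$, $F_2$, the derivatives of the currents and their normally ordered
products. Together with (i), this gives (S1).

The negative modes of strong generators can be reordered modulo terms of lower filtration \cite{Li04}. So $V$ is
spanned by monomials in which the modes of the currents stand on the left. Hence the quotient
$$
\overline V=V\big/(t^{-1}\g[t^{-1}])^{\oplus b}\,V
$$
is spanned by monomials in the negative modes of $\omega$ and of weight vectors of $F$. By (ii), a nonzero vector
of $\overline V$ with conformal weight $\Delta$ and $\g^{\oplus b}$-weight $(\gamma_1,\dots,\gamma_b)$ satisfies
$$
\Delta\geq\sum_{j=3}^b\langle\gamma_j,\rho^\vee\rangle\,.
$$
The lowest component of a block $V_{[\bla]}$ embeds in $\overline V$, and it contains a vector of
$\g^{\oplus b}$-weight $\bla$. So the lowest conformal weight of the block is at least $\ell(\bla)$. This is (S2),
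and Theorem \ref{thm:main} applies. \qed

\end{document}
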